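\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{parskip}

\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fp}{{\mathbb F}_p}
\newcommand{\End}{{\rm End}\,}

\newenvironment{proof}[1][Proof]{\par\noindent{\em #1}. }{\hfill$\square$\par\medskip}

\newtheorem{propo}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem{theo}{Theorem}

\begin{document}

\title{A direct construction of the representations\\ of dimensions $(p^n\pm1)/2$
of the symplectic group\\ in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Zalesskii and Suprunenko on the
irreducible representations of $Sp_{2n}$ in characteristic $p>2$ with highest
weights $\om_{n-1}+\frac{p-3}{2}\om_n$ and $\frac{p-1}{2}\om_n$. They are
realized on the odd and even truncated polynomials, where their dimensions,
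weights and branching rules can be read off from the monomials. One change of
variables identifies them with the reductions modulo $p$ of the complex Weil
representations. The proof uses no character values and no induction on the rank.
\end{abstract}

Let $P$ be an algebraically closed field of characteristic $p>2$, and let
$G_n=Sp_{2n}(P)$, $n\ge1$. The purpose of this note is to prove by elementary
means the following theorem of Zalesskii and Suprunenko \cite{ZS}.

\begin{theo}
Denote by $\phi_n^1$ and $\phi_n^2$ the irreducible rational representations of
$G_n$ whose highest weights are $\om_{n-1}+\frac{p-3}{2}\om_n$ and
$\frac{p-1}{2}\om_n$, where $\om_0=0$. The following hold for $i=1,2$ and
$1\le k<n$.

$(A)$ $\dim\phi_n^i=(p^n+(-1)^i)/2$.

$(B)$ Every weight space of $\phi_n^i$ is one-dimensional.

$(C)$ On the naturally embedded subgroup $G_k$, the representation $\phi_n^i$ is
a direct sum of copies of $\phi_k^1$ and $\phi_k^2$, and both occur.

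$(D)$ On the stabilizer $L_k=G_k\times G_{n-k}$ of a non-degenerate
$2k$-dimensional subspace, $\phi_n^i$ is a direct sum of two irreducible
representations.

$(E)$ There is an irreducible complex representation of $Sp_{2n}(p)$ whose
reduction modulo $p$ is $\phi_n^i|_{Sp_{2n}(p)}$.
\end{theo}

The proof in \cite{ZS} starts from the complex Weil representations. It uses
their branching rules, the character table of $SL_2(p)$, the spectrum of an
element of order $p^n+1$, and Steinberg's theorem on extending representations
from $Sp_{2n}(p)$ to $G_n$. The highest weights are then found by an induction
with root elements. We begin instead in characteristic $p$ and write down the
action of $G_n$ on truncated polynomials, which gives $(A)$--$(D)$. For $(E)$ we
observe that, in a suitable basis, the complex Heisenberg operators are
congruent to $1+\pi x_j$ and $1+\pi\,\partial/\partial x_j$ modulo $\pi^2$, where
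$\pi^2=e^{2\pi\sqrt{-1}/p}-1$.\footnote{Except in this exponent, $\pi$ always
denotes the algebraic integer so defined.} Schur's lemma does the rest. Thus we
also avoid lifting a module from the Lie algebra to the group and comparing
Brauer characters with the Weil character \cite{Ge}.

Several of the ideas are borrowed. The action of $\mathfrak{sp}_{2n}$ on even and
odd polynomials by quadratic operators is the classical oscillator
representation. The identification of the restricted Weyl algebra with a matrix
algebra, and the resulting action of its automorphisms on truncated polynomials,
occur in \cite{BK,BV}. Fact (III) below is Ward's construction \cite{W}, with the
normalization by determinants described in \cite[\S4]{La}; see also \cite{CMS}.
For $n=1$, the ring $\Lambda$ of Proposition 1 is the familiar degeneration of
$\mu_p$ to $\alpha_p$ \cite{TO}. Weil representations for Heisenberg group
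schemes, in any characteristic, are studied in \cite{Sh}, and other modular
representations of symplectic groups are obtained from cyclotomic lattices in
\cite{GM}. We do not know of an earlier proof of $(E)$ by the argument of
Proposition 1.

\bigskip
{\large Notation and some known facts}.

\smallskip
Put $m=(p-1)/2$. We use multi-index notation, with $|a|=a_1+\dots+a_n$, and drop
the subscript $n$ when it is fixed. Besides the theorems of Burnside and
Skolem--Noether on matrix algebras, we use two standard facts. A symplectic
group is generated by its transvections and is transitive on non-degenerate
subspaces of a given dimension \cite[Ch.~III]{Ar}. An irreducible rational
representation of $G_n$ is determined by its highest weight \cite[II.2]{Ja}.

\medskip
(I) Let $M=M^1\oplus M^2$, where $M^1$ and $M^2$ are free modules over a
commutative ring and the rank of $M^2$ exceeds that of $M^1$ by one. Call an
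operator {\it even} if it preserves both summands. For an even invertible $T$ put
$$\delta(T)=\det(T|_{M^2})/\det(T|_{M^1}).$$
Then $\delta$ is multiplicative and $\delta(cT)=c\,\delta(T)$ for every unit $c$.
So $T/\delta(T)$ is the only multiple of $T$ on which $\delta$ equals $1$.

\medskip
(II) Let $S=S_n=P[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)$. For $i=1,2$ let $S^i$ be
the span of the monomials $x^a$, $0\le a_j<p$, with $|a|\equiv i\pmod 2$. Since
$\sum_a(-1)^{|a|}=1$, we have
\begin{equation}\label{dim}
\dim S^i=(p^n+(-1)^i)/2.
\end{equation}
Let $V\subset\End S$ be the span of the multiplications $x_j$ and the derivations
$\partial_j=\partial/\partial x_j$, and let $V_0$ be their $\Fp$-span. For
$u,v\in V$ the commutator $[u,v]=uv-vu$ is a scalar. This is a symplectic form on
$V$, and we take $G=G_n=Sp(V)$ and $H=Sp_{2n}(p)=Sp(V_0)\subset G$.

Suitable derivations take any non-zero element of $S$ to a non-zero constant,
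which generates $S$ under the $x_j$. So $V$ acts irreducibly, and by Burnside's
theorem the words in $x_j,\partial_j$ span $\End S$. In particular, only scalars
commute with $V$. Words of odd length interchange $S^1$ and $S^2$, so the words
of even length span the even operators.

For $u,v\in V$ and a polynomial $f$, the Leibniz rule gives
\begin{equation}\label{leib}
[f(v),u]=[v,u]\,f'(v).
\end{equation}
Hence $v^p$ commutes with $V$ and is a scalar. As it interchanges $S^1$ and
$S^2$, we get $v^p=0$.

\medskip
(III) We recall the complex Weil representation. Let $\zeta\in{\mathbb C}$ be a
primitive $p$th root of unity, $\pi^2=\zeta-1$, $K={\mathbb Q}(\pi)$, and
$$M=K[z_1,\dots,z_n]/(z_1^p-1,\dots,z_n^p-1).$$
Let $Z_j$ be multiplication by $z_j$. Let $Y_j$ be the automorphism of $M$ that
sends $z_j$ to $\zeta z_j$ and fixes the other variables. For
$v=\sum(a_jx_j+b_j\partial_j)\in V_0$ put $W(v)=\zeta^{a\cdot b/2}Z^aY^b$, with
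exponents read in $\Fp$. From $Y_jZ_j=\zeta Z_jY_j$ we obtain
$$W(u)W(v)=\zeta^{[u,v]/2}\,W(u+v).$$
In the monomial basis of $M$, the $Y^b$ span the diagonal matrices and the $Z^a$
permute the basis regularly. So the $W(v)$ form a basis of $\End M$, and for
$h\in H$ the map $W(v)\mapsto W(hv)$ is an automorphism of this algebra. By the
Skolem--Noether theorem there is $T\in GL(M)$, unique up to a scalar, with
\begin{equation}\label{weil}
TW(v)=W(hv)T\qquad(v\in V_0).
\end{equation}
For $h=-1$ one such operator is the involution $\sigma:z^c\mapsto z^{-c}$. It has
trace $1$, so (I) applies to its eigenspaces $M^i=\ker(\sigma-(-1)^i)$. For any
$T$ as in (\ref{weil}), the operator $T\sigma T^{-1}$ also satisfies (\ref{weil})
for $-1$. It is therefore a multiple of $\sigma$, and equals $\sigma$ by
comparison of traces. Thus $T$ is even. The operator $\theta(h)=T/\delta(T)$
depends only on $h$, and by this uniqueness $\theta$ is a representation of $H$.

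\medskip
We now turn to characteristic $p$. Say that $T\in\End S$ {\it lies over} $g\in G$
if $Tv=g(v)T$ for all $v\in V$. For $v\in V$ put
$$\tau_v(u)=u+[v,u]v\quad(u\in V),\qquad
e(v)=\sum_{j=0}^{m}\frac{(v^2/2)^j}{j!}\in\End S.$$
Every element of $P$ is a square, so every transvection in $G$ is some $\tau_v$.

\begin{lemma}
For each $g\in G$, the operators lying over $g$ are the scalar multiples of a
unique even invertible operator $\rho(g)$ with $\delta(\rho(g))=1$. The map
$\rho=\rho_n$ is a rational representation of $G$, and $\rho(\tau_v)=e(v)$.
\end{lemma}

\begin{proof}
The operator $e(v)$ is even and unipotent, so $\delta(e(v))=1$. Since
$v^{2m+1}=0$, formula (\ref{leib}) gives $[e(v),u]=[v,u]\,v\,e(v)$. This says that
$e(v)$ lies over $\tau_v$. Write $g$ as a product of transvections. The
corresponding product $\rho(g)$ of operators $e(v)$ is even and invertible, lies
over $g$, and has $\delta=1$. If $T$ also lies over $g$, then $\rho(g)^{-1}T$
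commutes with $V$ and is a scalar. By (I), $\rho(g)$ is unique, and so $\rho$ is
a homomorphism.

The conditions $Tv=g(v)T$ are linear equations in $T$ whose coefficients are
regular functions of $g$, and for every $g$ their solutions form a line. By
Cramer's rule, each point of $G$ has an open neighbourhood on which a non-zero
solution $T(g)$ depends regularly on $g$. There $\rho(g)=T(g)/\delta(T(g))$ is
regular too.
\end{proof}

We use the maximal torus of $G$ consisting of the maps $t:x_j\mapsto t_jx_j$,
$\partial_j\mapsto t_j^{-1}\partial_j$. As usual, $\ep_j(t)=t_j$ and
$\om_j=\ep_1+\dots+\ep_j$. The positive roots are then lexicographically positive
in the coordinates $\ep_1,\dots,\ep_n$.

\begin{lemma}
The operators $\rho(h)$, $h\in H$, span $\End S^1\oplus\End S^2$. The monomial
$x^a$ has weight $\sum_j(a_j-m)\ep_j$, and $G$ acts on $S^i$ by $\phi_n^i$.
\end{lemma}

\begin{proof}
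The span of $\rho(H)$ is an algebra containing $e(v)$ for all $v\in V_0$. Since
$(v^2)^{m+1}=0$ and $m<p$, it contains
$$v^2/2=\log e(v)=\sum_{j=1}^m(-1)^{j-1}(e(v)-1)^j/j.$$
Hence it contains $2uv=(u+v)^2-u^2-v^2+[u,v]$ for all $u,v\in V_0$, and so all
words of even length. The first assertion now follows from (II). In particular,
$S^i$ is irreducible for $H$ and for $G$.

The operator $D:x^a\mapsto t^ax^a$ lies over $t$. From
$\sum_{b=0}^{p-1}(-1)^b=1$ and $\sum_{b=0}^{p-1}(-1)^bb=m$ we find
$$\delta(D)=\prod_a(t^a)^{(-1)^{|a|}}=(t_1\cdots t_n)^m.$$
As $\rho(t)=D/\delta(D)$, the weight of $x^a$ is as stated. The lexicographically
greatest weight of $S^2$ comes from $a=(p-1,\dots,p-1)$ and is $m\om_n$. That of
$S^1$ comes from $a=(p-1,\dots,p-1,p-2)$ and is
$m\om_n-\ep_n=\om_{n-1}+(m-1)\om_n$. These are the highest weights of $\phi_n^2$
and $\phi_n^1$.
\end{proof}

The number $\pi$ is a root of the Eisenstein polynomial $((1+X^2)^p-1)/X^2$. So
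$R={\mathbb Z}_{(p)}[\pi]$ is a discrete valuation ring with quotient field $K$,
prime element $\pi$ and residue field $\Fp\subset P$ \cite[Ch.~I, \S6]{Se}. Put
$$y_j=(z_j-1)/\pi,\qquad \Lambda=R[y_1,\dots,y_n]\subset M,\qquad
\Lambda^i=\Lambda\cap M^i.$$

\begin{propo}
The ring $\Lambda$ is a $\theta(H)$-invariant $R$-lattice in $M$, and
$\Lambda=\Lambda^1\oplus\Lambda^2$. The map $y_j\mapsto x_j$ identifies
$\Lambda^i\otimes_RP$ with $S^i$, and the reduction of $\theta(h)$ with $\rho(h)$
for all $h\in H$.
\end{propo}

\begin{proof}
Each $y_j$ is a root of $\prod_{b=0}^{p-1}(X-(\zeta^b-1)/\pi)$. This polynomial is
congruent to $X^p$ modulo $\pi$, because $\pi^2$ divides $\zeta^b-1$. Hence the
monomials $y^a$, $0\le a_j<p$, which form a $K$-basis of $M$, form an $R$-basis
of $\Lambda$, and $y_j\mapsto x_j$ identifies the algebras $\Lambda\otimes_RP$
and $S$. If an operator $A$ preserves $\Lambda$, write $\overline A$ for the
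induced operator on $S$.

The automorphism $\sigma$ sends $y_j$ to $-z_j^{p-1}y_j\equiv-y_j\pmod{\pi\Lambda}$.
So it preserves $\Lambda$, and $\overline\sigma=(-1)^i$ on $S^i$. Since $2$ is a
unit in $R$, we get $\Lambda=\Lambda^1\oplus\Lambda^2$ and
$\Lambda^i\otimes_RP=S^i$.

Next, $Z_j=1+\pi y_j$ and $Y_j(y_j)=y_j+\pi+\pi^2y_j$. By the binomial formula,
$Y_j=1+\pi B_j$, where $B_j$ preserves $\Lambda$ and $\overline{B_j}=\partial_j$.
Multiplying these expressions and using $\zeta\equiv1\pmod{\pi^2}$, we obtain
\begin{equation}\label{first}
W(v)=1+\pi B(v),\qquad B(v)\Lambda\subset\Lambda,\qquad\overline{B(v)}=v
\qquad(v\in V_0).
\end{equation}

Let $h\in H$. Choose a power $c$ of $\pi$ such that $T=c\,\theta(h)$ preserves
$\Lambda$ and $\overline T\ne0$. By (\ref{weil}) and (\ref{first}),
$TB(v)=B(hv)T$ for $v\in V_0$, so $\overline T$ lies over $h$. By Lemma 1,
$\overline T$ is a non-zero multiple of $\rho(h)$. In particular it is
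invertible, so $T\in GL(\Lambda)$ and $c=\delta(T)$ is a unit of $R$. Thus $c=1$
and $\theta(h)=T$ preserves $\Lambda$. Finally $\delta(\overline T)=1$, whence
$\overline T=\rho(h)$.
\end{proof}

{\bf Proof of the Theorem}. By Lemma 2, $\phi_n^i$ is afforded by $S_n^i$, and
distinct monomials have distinct weights. This gives $(B)$, and (\ref{dim}) gives
$(A)$.

After conjugation we may assume that $L_k=Sp(V')\times Sp(V'')$, where $V'$ is
spanned by the $x_j,\partial_j$ with $j\le k$ and $V''$ by those with $j>k$. On
$S_n=S_k\otimes S_{n-k}$ the operator $e(v)$ acts as $e(v)\otimes1$ for
$v\in V'$, and as $1\otimes e(v)$ for $v\in V''$. The corresponding transvections
generate $L_k$, so $\rho_n|_{L_k}=\rho_k\otimes\rho_{n-k}$ by Lemma 1. Sorting
the monomials by parity, we find
\begin{equation}\label{branch}
\phi_n^i|_{L_k}=(\phi_k^i\otimes\phi_{n-k}^2)\oplus
(\phi_k^{3-i}\otimes\phi_{n-k}^1).
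\end{equation}
Each summand is an outer tensor product of irreducible representations over an
algebraically closed field, hence is irreducible. This proves $(D)$, and
restricting (\ref{branch}) to $G_k$ proves $(C)$.

Let $\theta^i$ be the representation of $H$ on $\Lambda^i\otimes_R{\mathbb C}$,
and let $d$ be its dimension. By Proposition 1, its reduction is $\phi_n^i|_H$.
By Lemma 2, some $d^2$ of the matrices $\theta^i(h)$ are linearly independent
modulo $\pi$. They are then linearly independent over ${\mathbb C}$, so
$\theta^i$ is irreducible. This proves $(E)$. \hfill$\square$

\medskip
Lemma 2 and formula (\ref{branch}) also make $(B)$ and $(C)$ explicit.

\begin{corol}
The weights of $\phi_n^i$ are the sums $\sum c_j\ep_j$ with integers
$|c_j|\le m$ such that $\sum c_j\equiv nm+i\pmod2$. In $\phi_n^i|_{G_k}$, the
multiplicity of $\phi_k^i$ is $(p^{n-k}+1)/2$ and that of $\phi_k^{3-i}$ is
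$(p^{n-k}-1)/2$.
\end{corol}

\begin{thebibliography}{99}

\bibitem{Ar} E. Artin, {\it Geometric Algebra}, Interscience, New York, 1957.

\bibitem{BK} R. Bezrukavnikov and D. Kaledin, Fedosov quantization in positive
characteristic, J. Amer. Math. Soc. 21 (2008), 409--438.

\bibitem{BV} E. Bogdanova and V. Vologodsky, On the Bezrukavnikov--Kaledin
quantization of symplectic varieties in characteristic $p$, arXiv:2011.08259.

\bibitem{CMS} G. Cliff, D. McNeilly and F. Szechtman, Weil representations of
symplectic groups over rings, J. London Math. Soc. (2) 62 (2000), 423--436.

\bibitem{Ge} P. G\'erardin, Weil representations associated to finite fields,
J. Algebra 46 (1977), 54--101.

\bibitem{GM} P.M. Gilmer and G. Masbaum, An application of TQFT to modular
representation theory, Invent. Math. 210 (2017), 501--530.

\bibitem{Ja} J.C. Jantzen, {\it Representations of Algebraic Groups}, 2nd ed.,
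Amer. Math. Soc., Providence, 2003.

\bibitem{La} F. Ladisch, The character of the Weil representation of a finite
abelian group of odd order, arXiv:2303.09676.

\bibitem{Se} J.-P. Serre, {\it Local Fields}, Springer, New York, 1979.

\bibitem{Sh} S.W. Shin, Abelian varieties and Weil representations, Algebra
Number Theory 6 (2012), 1719--1772.

\bibitem{TO} J. Tate and F. Oort, Group schemes of prime order, Ann. Sci.
\'Ecole Norm. Sup. (4) 3 (1970), 1--21.

\bibitem{W} H.N. Ward, Representations of symplectic groups, J. Algebra 20
(1972), 182--195.

\bibitem{ZS} A.E. Zalesskii and I.D. Suprunenko, Representations of dimensions
$(p^n\pm1)/2$ of the symplectic group of degree $2n$ over a field of
characteristic $p$, Vestsi Akad. Navuk BSSR, Ser. Fiz.-Mat. Navuk, 1987, no.~6,
9--15; English translation, arXiv:2108.10650.

\end{thebibliography}

\end{document}
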